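\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{A Short Proof of Hardness in Public Goods Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a public goods game on a graph, a ``best-response pattern'' tells each agent whether to produce a good, given the number of her neighbors who do. It was shown in [Gilboa, 2024], building on [Gilboa and Nisan, 2022], that for every finite non-monotone pattern, deciding whether a non-trivial pure Nash equilibrium exists is NP-complete under Turing reductions. We give a short, self-contained proof of this theorem. One reduction from ONE-IN-THREE 3SAT, built from two gadgets, handles all patterns at once, and depends only on the positions of the first 0 and the last 1 of the pattern. The reduction is many-one, so it also strengthens the theorem.
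\end{abstract}

\section{Introduction}
A public good, such as a vaccination or a piece of research, is paid for by one agent and enjoyed also by those around her. Whether it is worth her while to produce it therefore depends on what they do. In a public goods game the agents are the nodes of an undirected graph, and each of them either produces the good (she is then called \textit{productive}) or does not. We consider the strict, fully-homogeneous version of the game, in which all agents have the same preferences and are never indifferent. These preferences are summarized by a Best-Response Pattern $T:\mathbb{N}\rightarrow\{0,1\}$, where $T[k]$ is the action preferred by an agent with $k$ productive neighbors. Each pattern gives rise to its own computational problem.

\vspace{0.1in}
\noindent
{\bf Equilibrium decision problem for $T$:} Given an undirected graph, decide whether its nodes can be assigned actions $s_v\in\{0,1\}$, not all of them 0, so that every node $v$, with neighborhood $N(v)$, satisfies
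\[s_v=T\Big[\sum_{u\in N(v)}s_u\Big].\]

For the Best-Shot pattern $[1,0,0,0,\dots]$ the equilibria are the maximal independent sets \cite{BK}, and more generally, every pattern consisting of a finite run of 1's followed by 0's has an equilibrium in every graph \cite{KS}. Hardness results for heterogeneous and for non-strict games appear in \cite{YZBV} and \cite{YW}, respectively. In \cite{PP}, Papadimitriou and Peng classified the patterns on directed graphs, and asked for a classification on undirected ones. Gilboa and Nisan \cite{GN} proved hardness for $[0,1,0,0,0,\dots]$ and derived from it the hardness of several classes of patterns, and Klimm and Stahlberg \cite{KS} proved hardness for the patterns $[1,0,\dots,0,1,0,0,0,\dots]$. Concurrently with the latter, Gilboa \cite{G} settled all the non-monotone patterns with finitely many 1's that were left open in \cite{GN}. This established the following theorem, under Turing reductions.

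\vspace{0.1in}
\noindent
{\bf Theorem:} If a Best-Response Pattern is non-monotone and has finitely many 1's, then its equilibrium decision problem is NP-complete.
\vspace{0.1in}

The only earlier proof we know of is the one spread over \cite{GN} and \cite{G}. It begins with two separate reductions from ONE-IN-THREE 3SAT, for $[0,1,0,0,0,\dots]$ and for $[1,0,1,0,0,0,\dots]$. It then sorts the other patterns by their first entries, and reaches each class through further reductions which shift, stretch or prefix a hard pattern. The part in \cite{G} uses five gadgets and eleven lemmas, in addition to Theorems 4--7 of \cite{GN}.\footnote{Results of \cite{G,GN} are numbered as in the arXiv versions.}

Our contribution is a proof with one reduction, two gadgets and two lemmas, in which patterns are not divided into classes. The only result it quotes is the NP-completeness of ONE-IN-THREE 3SAT without negations. It also yields NP-completeness under many-one reductions.

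Several of its ingredients come from the earlier proof. The layout of the reduction follows the one given in \cite{GN} for $[0,1,0,0,0,\dots]$. There, clause gadgets are linked by non-productive Copy Nodes and Transfer Nodes, which may not have exactly one productive neighbor, and we keep these names. The use of nodes with identical neighborhoods appears in Lemma 11 of \cite{G}, following Theorem 4 of \cite{GN}. Shifting a pattern by means of neighbors that always produce is the purpose of the Add-1-Gadget of \cite{G}. What we add is the Checker Gadget, which imposes the ``not exactly one'' constraint under every finite non-monotone pattern, and whose contact nodes play 0 no matter what they are attached to. Given this gadget, a clause can be represented by a complete tripartite graph.

Section \ref{sec_model} fixes the notation, and Section \ref{sec_hard} contains the whole proof. The same reduction covers some patterns with infinitely many 1's (Corollary \ref{cor_infinite}), but we do not attempt to classify those.

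\section{Model and Definitions}
\label{sec_model}
We use the terminology of \cite{G,GN}. Graphs are finite, simple and undirected, and $\mathbb{N}$ includes 0. A \textit{profile} $s$ on a graph assigns to each node $v$ an action $s_v\in\{0,1\}$, and $v$ is \textit{productive} if $s_v=1$. For a set of nodes $S$ we write $s(S)=\sum_{v\in S}s_v$. The neighborhood $N(v)$ does not contain $v$.

\begin{definition}
A Best-Response Pattern (BRP) is a sequence $T[0],T[1],\dots$ of 0's and 1's. It is finite if only finitely many of its entries are 1. It is non-monotone if it is neither non-increasing nor non-decreasing.
\end{definition}

\begin{definition}
A profile $s$ is a pure Nash equilibrium (PNE) with respect to $T$ if $s_v=T[s(N(v))]$ for every node $v$. A PNE with at least one productive node is a non-trivial PNE (NTPNE). The problem NTPNE($T$) asks whether a given graph has an NTPNE with respect to $T$.
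\end{definition}

\begin{definition}
Two nodes are twins if they have the same neighborhood. To join two disjoint sets of nodes is to add all the edges between them.
\end{definition}

Twins have the same number of productive neighbors, and so they play the same action in any PNE. For a finite $T$, the equilibrium condition can be tested node by node in polynomial time. Hence NTPNE($T$) belongs to NP, and only hardness needs proof.

\section{Hardness of All Finite Non-Monotone Patterns}
\label{sec_hard}
We now prove the theorem from the introduction, in the following form.

\begin{theorem}
\label{thrm_main}
For every finite non-monotone BRP $T$, the problem NTPNE($T$) is NP-complete under polynomial-time many-one reductions.
\end{theorem}

Fix such a pattern $T$. Let $q$ be the index of its first 0, let $m$ be the index of its last 1, and set $d=m-q$:
\[T=[\underbrace{1,\dots,1}_{q\geq 0\text{ entries}},\underbrace{0}_{\text{index }q},?,\dots,?,\underbrace{1}_{\text{index }m},0,0,0,\dots].\]
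As $T$ is non-monotone, some 0 precedes some 1. Thus $q<m$, and so $1\leq d\leq m$ and $2m>m$. We use only the following properties of $T$.
\begin{description}
    \item[(P1)] $T[m]=1$, and $T[k]=0$ for all $k>m$.
    \item[(P2)] If $q>0$ then $T[0]=1$.
    \item[(P3)] For $j\in\mathbb{N}$, we have $T[q+jd]=0$ if and only if $j\neq 1$.
\end{description}
The first two hold by the choice of $m$ and $q$. For the third, note that $q+jd$ equals $q$ when $j=0$, equals $m$ when $j=1$, and exceeds $m$ when $j\geq 2$.

Here is the idea behind the proof. Consider a node with $q$ neighbors that always produce, and whose other neighbors come in groups of $d$ nodes acting in unison. By (P3), this node is content with playing 0 unless exactly one group is productive. If we can stop it from ever playing 1, it becomes a ``not exactly one'' constraint which has no other effect on its neighbors. We stop it by taking $2m$ copies of it. Were the copies to produce, they would push all the groups beyond the last 1 of the pattern, and so remove their own reason to produce.

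\vspace{0.1in}
\textit{Checker Gadget}: To attach a Checker Gadget to a set of nodes $S$, we create two sets $A_1,A_2$ of $m$ \textit{sensor} nodes each, and two sets $P_1,P_2$ of $q$ \textit{padding} nodes each (these are empty if $q=0$). We join $A_1$ to $P_1\cup S$ and $A_2$ to $P_2\cup S$, and add no other edges. See Figure \ref{fig_gadgets}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[grp/.style={draw,circle,minimum size=8mm,inner sep=0pt}]
\node[grp,label=below:$P_1$] (p1) at (0,0) {$q$};
\node[grp,label=below:$A_1$] (a1) at (1.4,0) {$m$};
\node[draw,rectangle,minimum size=8mm] (s) at (2.8,0) {$S$};
\node[grp,label=below:$A_2$] (a2) at (4.2,0) {$m$};
\node[grp,label=below:$P_2$] (p2) at (5.6,0) {$q$};
\draw[very thick] (p1)--(a1) (a1)--(s) (s)--(a2) (a2)--(p2);
\node[grp] (b1) at (8,-0.5) {$m$};
\node[grp] (b2) at (9.6,-0.5) {$m$};
\node[grp] (b3) at (8.8,0.8) {$m$};
\draw[very thick] (b1)--(b2) (b2)--(b3) (b3)--(b1);
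\end{tikzpicture}
\caption{A Checker Gadget attached to $S$ (left) and a Clause Gadget (right). A circle is an independent set of the indicated size, and a line joins two sets.}
\label{fig_gadgets}
\end{figure}

\begin{lemma}
\label{lem_checker}
Let $H$ be a graph with at least one node, and let $G$ be obtained by attaching a separate Checker Gadget to each of the sets $S_1,\dots,S_r$ of nodes of $H$ (the sets may overlap). A profile $s$ is a PNE of $G$ if and only if:
\begin{enumerate}
    \item all sensor nodes play 0 and all padding nodes play 1;
    \item $T[q+s(S_i)]=0$ for all $1\leq i\leq r$; and
    \item the restriction of $s$ to $H$ is a PNE of $H$.
\end{enumerate}
Moreover, a PNE of $G$ is non-trivial if and only if its restriction to $H$ is.
\end{lemma}

\begin{proof}
Let $s$ be a PNE of $G$, and consider the gadget attached to $S_i$. The nodes of $A_1$ are twins, as are those of $A_2$, so a padding node has either 0 or $m$ productive neighbors. Padding nodes exist only when $q>0$, and then $T[0]=T[m]=1$ by (P1) and (P2). Hence every padding node plays 1, and therefore all $2m$ sensor nodes play $T[q+s(S_i)]$.

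Suppose this value is 1. Then each node of $S_i$ has at least $2m$ productive neighbors, and plays 0 by (P1). This gives $T[q+s(S_i)]=T[q]=0$, a contradiction. Conditions 1 and 2 follow. Since the sensor nodes play 0, each node of $H$ has the same productive neighbors in $H$ as in $G$, which gives condition 3.

Conversely, assume the three conditions. A padding node has no productive neighbors, so its action 1 is a best response by (P2). A sensor node attached to $S_i$ has $q+s(S_i)$ productive neighbors, so its action 0 is a best response by condition 2. The nodes of $H$ have no productive neighbors outside $H$, so they play best response by condition 3.

It remains to compare non-triviality. If $q=0$, there are no padding nodes, and all productive nodes of a PNE lie in $H$. If $q>0$, then $T[0]=1$, so the all-0 profile is a PNE of neither $G$ nor $H$.
\end{proof}

As an example, let $T$ begin with 1, and attach a Checker Gadget to a set of $d$ isolated nodes. Condition 3 makes all of them productive, and this violates condition 2, so the resulting graph has no PNE. For $T=[1,0,1,0,0,0,\dots]$ this graph consists of two 4-cycles with a common node.

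\vspace{0.1in}
\textit{Clause Gadget}: The second gadget consists of three independent sets of $m$ nodes each, called \textit{blocks}, every two of which are joined (see Figure \ref{fig_gadgets}). We call a block productive if all of its nodes are. Thanks to Lemma \ref{lem_checker}, it is enough to study this gadget as a graph on its own.

\begin{lemma}
\label{lem_clause}
In any PNE of the Clause Gadget, the nodes of each block play the same action, and the number of productive blocks is 0 or 2. Conversely, assigning 1 to any two blocks and 0 to the third gives a PNE.
\end{lemma}

\begin{proof}
The nodes of a block are twins, and so play alike. The rest follows from (P1). If exactly one block is productive, the nodes of the other two have $m$ productive neighbors and prefer to play 1. If all three are productive, every node has $2m$ productive neighbors and prefers to play 0. If two blocks play 1 and the third plays 0, then the productive nodes have $m$ productive neighbors and the others have $2m$, so all of them play best response.
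\end{proof}

We reduce from ONE-IN-THREE 3SAT without negations. An instance is a list of clauses $C_1,\dots,C_n$, each a set of three variables, and it is \textit{satisfiable} if some truth assignment makes exactly one variable True in every clause. Deciding satisfiability is NP-complete (\cite{S}; see \cite[Problem LO4]{GJ}). By repeating a clause, we may assume that $n\geq 2$. In the reduction, the one non-productive block of a Clause Gadget will mark the True variable of its clause.

\begin{proof}(Theorem \ref{thrm_main})
Let $H$ be a disjoint union of $n$ Clause Gadgets, one for each clause, and name the three blocks of the $i^{th}$ gadget $B_{i,x}$, for $x\in C_i$. We define two kinds of families of blocks.
\begin{itemize}
    \item \textit{Copy families.} For each variable $x$, list the clauses that contain $x$. For every two consecutive clauses $C_i,C_j$ on this list, take the family $\{B_{i,x},B_{j,x}\}$.
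    \item \textit{Transfer families.} For each block $B_{i,x}$, take the family made of $B_{i,x}$ and the three blocks of gadget $i+1$, where gadget $n+1$ means gadget 1.
\end{itemize}
For each family, choose $d$ nodes from each of its blocks (recall that $d\leq m$), and attach a Checker Gadget to the set of chosen nodes. Call the resulting graph $G$. There are at most $6n$ families and $m$ is a constant, so $G$ has size $O(n)$ and is constructed in polynomial time.

By Lemma \ref{lem_clause}, every PNE $s$ of $H$ is constant on each block. So if a family has $j$ productive blocks, its chosen set $S$ has $s(S)=jd$, and by (P3) we have $T[q+s(S)]=0$ exactly when $j\neq 1$. Lemma \ref{lem_checker} therefore shows that $G$ has an NTPNE if and only if
\begin{equation}
\label{eq_goal}
\text{$H$ has an NTPNE in which no family has exactly one productive block.}
\end{equation}
We show that (\ref{eq_goal}) holds if and only if the instance is satisfiable.

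Given a satisfying assignment, let the block $B_{i,x}$ play 0 if $x$ is True and 1 if $x$ is False. Each Clause Gadget then has exactly two productive blocks, so by Lemma \ref{lem_clause} this is an NTPNE of $H$. A Copy family has 0 or 2 productive blocks, and a Transfer family has 2 or 3. Thus (\ref{eq_goal}) holds.

For the other direction, take an NTPNE of $H$ as in (\ref{eq_goal}). Being non-trivial, it has a productive block $B_{i,x}$. The Transfer family defined by $B_{i,x}$ must contain a second productive block, which lies in gadget $i+1$. Repeating this argument around the cycle, we find a productive block in every Clause Gadget. By Lemma \ref{lem_clause}, every Clause Gadget then has exactly one block that plays 0. The two blocks of a Copy family play the same action, and hence so do all the blocks of any one variable. Set a variable to True if its blocks play 0, and to False otherwise. Every clause now has exactly one True variable.
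\end{proof}

As in \cite{G,GN}, a bound on the degrees in the construction extends the result to some infinite patterns. (For the particular patterns $[0,1,0,0,0,\dots]$ and $[1,0,1,0,0,0,\dots]$, the degree bounds in those papers are smaller than ours.)

\begin{corollary}
\label{cor_infinite}
Let $T$ be a BRP, not necessarily finite, and suppose that for some $m\geq 1$:
\begin{itemize}
    \item $T[m]=1$, and $T[k]=0$ for at least one $k<m$;
    \item $T[k]=0$ for all $m<k\leq 14m$.
\end{itemize}
Then NTPNE($T$) is NP-hard under many-one reductions, even on graphs of maximum degree at most $14m$.
\end{corollary}

\begin{proof}
Let $T'$ be obtained from $T$ by setting all entries after index $m$ to 0. Then $T'$ is finite and non-monotone; consider the graph $G$ constructed for it above. A padding node has degree $m$, and a sensor node has degree at most $q+4d\leq 4m$. Each block lies in four Transfer families and at most two Copy families, so its nodes have degree at most $2m+6\cdot 2m=14m$. Since $T$ and $T'$ agree up to index $14m$, they have the same equilibria on $G$.
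\end{proof}

\end{document}
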